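# The spectrum of the link operator of a Hermitian Yang–Mills cone with arbitrary Sasakian link and non-isolated singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang described the spectrum of the link operator $P$ of an irreducible Hermitian Yang–Mills connection pulled back from $\mathbb P^2$ to $\mathbb C^3\setminus 0$. We determine $\operatorname{Spec}P$, with multiplicities, for every integrable conical connection over every Calabi–Yau $3$-fold cone with smooth link.

We then treat the linearized Hermitian Yang–Mills equation on Kähler cones of any dimension $n\ge3$, allowing the connection to be singular along a subcone. Its $L^2$ indicial roots are real and discrete, and are given by the rough Laplacian and a finitely generated cohomology module. The growth of this module recovers the dimension of the singular set. An example shows that the corresponding statement for the full Dirac operator is false for every $n\geq4$.

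## 1. Introduction

### 1.1 Overview

The linearized equations at a $G_2$-instanton with a circle of conic singularities, and at a Hermitian Yang–Mills (HYM) connection with an isolated conic singularity on a $3$-fold, are governed by one self-adjoint operator $P$ on the link. For an irreducible HYM bundle $E\to\mathbb P^2$, the main theorem of Wang [W1] states that
$$\operatorname{Spec}P=S_{\nabla^*\nabla}\cup S_{coh},$$
and gives the multiplicities. The first set is induced by the rough Laplacian on $\mathbb S^5$. The second consists of the integers $l$ with $H^1(\mathbb P^2,(\operatorname{End}E)(l))\neq0$. This theorem underlies the obstruction in [W2] and the virtual dimension formula of Gutwein–Wang [GW].

The tangent cones of admissible HYM connections, characterized by Chen–Sun [CS1, CS2], are more general. They can be reducible, they need not descend to projective space, and in dimension $n\ge 4$ they can be singular on the link itself. We extend Wang's theorem to all of them, and replace the sphere by an arbitrary compact Sasakian manifold.

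### 1.2 Background of the operator $P$

#### 1.2.1 Admissible cones

Let $X$ be a compact connected Sasakian manifold of dimension $2n-1\ge5$, with contact form $\eta$ and Reeb field $\xi$. Its Kähler cone is $C=\mathbb R_+\times X$, with $J(r\partial_r)=\xi$. Let $\Lambda$ denote contraction with $d\eta/2$.

**Definition 1.1.** Let $\Sigma\subset X$ be a closed set such that $\widehat\Sigma=\mathbb R_+\times\Sigma$ is complex analytic of codimension at least $3$. Put $X^\circ=X\setminus\Sigma$ and $C^\circ=C\setminus\widehat\Sigma$. An *admissible cone* is a Hermitian bundle $V\to X^\circ$ with a unitary connection whose curvature $F$ satisfies:

- the pullback of $F$ to $C^\circ$ has type $(1,1)$;
- $F\in L^2(X^\circ)$, and $K=i\Lambda F$ is bounded.

It is a *HYM cone* if $K=0$. It is *real* if it is the complexification of a real bundle with a metric connection.

An admissible cone extends to a reflexive sheaf on $C$ (Theorem 3.1), and so do its dual and its endomorphism bundle. Every tangent cone of an admissible HYM connection is a HYM cone over $\mathbb S^{2n-1}$ [CS2, §2.1]. In deformation theory $V$ is the complexified adjoint bundle, which is real. When $n=3$, necessarily $\Sigma=\emptyset$.

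#### 1.2.2 Weights and cohomology

A form is *semi-basic* if its contraction with $\xi$ vanishes. On semi-basic $V$-valued forms, put $T=-iL_\xi$ (covariant Lie derivative) and $d_b=d-\eta\wedge L_\xi=\partial_b+\bar\partial_b$. A form has *weight* $w$ if $T\alpha=w\alpha$.

**Definition 1.2.** Let $H^q_w$ be the $\bar\partial_b$-cohomology of the smooth semi-basic $V$-valued $(0,q)$-forms of weight $w$ on $X^\circ$, and put $h^q(w)=\dim H^q_w$. Let $\mathcal H_w$ be the space of such $(0,1)$-forms that lie in $L^2$ and satisfy $\bar\partial_b\alpha=\bar\partial_b^*\alpha=0$. Put
$$S_{coh}=\{w:\mathcal H_w\ne0\}.$$

All dimensions are complex. If $\Sigma=\emptyset$, then $\mathcal H_w\cong H^1_w$. For a bundle pulled back from $\mathbb P^2$ to $\mathbb S^5$, the weights are integers and $H^q_l=H^q(\mathbb P^2,V(l))$.

The rough Laplacian $\nabla^*\nabla$ on sections of $V$ always means the Friedrichs extension. Let $\lambda_k$ be the eigenvalues of $\nabla^*\nabla-K$, repeated with multiplicity (see Lemma 3.3), and put
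$$N(\mu)=\#\Big\{(k,\pm):\ \mu=1-n\pm\sqrt{(n-1)^2+\lambda_k}\Big\}.$$
If $K=0$, this is the dimension of the eigenspace $\mathbb E_{\mu(\mu+2n-2)}(\nabla^*\nabla)$.

#### 1.2.3 Introducing the operator $P$

The linearized HYM equation with Coulomb gauge condition is
$$\bar\partial a=0,\qquad\bar\partial^*a=0,\qquad a\in\Omega^{0,1}(C^\circ,V).\tag{1.1}$$
For $n=3$ it is completed to an elliptic system by letting $\bar\partial+\bar\partial^*$ act on $\Omega^{0,1}\oplus\Omega^{0,3}$. This system reads $r\partial_r\varphi=P\varphi$, where $\varphi=(\varphi_0,\varphi_1,\varphi_2)$, $\varphi_q$ is a semi-basic $(0,q)$-form, and
$$P=\begin{pmatrix}-T-4&\sqrt2\,\bar\partial_b^*&0\\ \sqrt2\,\bar\partial_b&T&\sqrt2\,\bar\partial_b^*\\ 0&\sqrt2\,\bar\partial_b&-T-2\end{pmatrix}.\tag{1.2}$$
Appendix A checks that this is the operator of [W1] when $X=\mathbb S^5$.

We call $C$ *Calabi–Yau* if $X$ carries a semi-basic $(2,0)$-form $\Theta$ with $d_b\Theta=0$, $T\Theta=3\Theta$ and $|\Theta|=2$. This holds for every simply connected Sasaki–Einstein $5$-manifold, regular or not.

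### 1.3 The main theorems

**Theorem 1.3.** *Let $V$ be an admissible cone over a Calabi–Yau $3$-fold cone. Put $\chi(w)=h^0(w)-h^1(w)+h^2(w)$.*

**I (Spectrum).** *If $V$ is real and HYM, then*
$$\operatorname{Spec}P=\big\{-1\pm\sqrt{4+\lambda},\ -2\pm\sqrt{4+\lambda}\ :\ 0<\lambda\in\operatorname{Spec}\nabla^*\nabla\big\}\cup S_{coh}\cup S_{par}.$$
*Here $S_{par}=\{1,-4\}$ if $V$ has a nonzero parallel section, and $S_{par}=\emptyset$ otherwise. Moreover $\mathbb E_\mu P=\mathcal H_\mu$ for $-3\le\mu\le0$, and $\dim\mathbb E_\mu P=-\chi(\mu)$ for $-3<\mu<0$.*

**II (Multiplicities).** *With no assumption on $V$ or $K$, every $\mu\in\mathbb R$ satisfies*
$$\dim\mathbb E_\mu P=N(\mu)+N'(\mu)-\chi(\mu).$$
*Here $N'(\mu)=\#\{(k,\pm):\mu=-1\pm\sqrt{4+\lambda'_k}\}$, and the $\lambda_k'$ are the eigenvalues of $\nabla^*\nabla+K$.*

Wang's theorem is the case $X=\mathbb S^5$, $V=\operatorname{End}_0E$ with $E$ irreducible; his dimensions are real, so they are twice ours.

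Our principal result concerns all dimensions and singular links. For $\mu\in\mathbb C$, let $\mathcal J_\mu$ be the space of smooth solutions of (1.1) with $L_{r\partial_r}a=\mu a$ and $|a|\in L^2(X^\circ)$. We call $\mu$ an *indicial root* if $\mathcal J_\mu\ne0$. No other condition is imposed along $\Sigma$. Let $s=\dim_{\mathbb C}\widehat\Sigma$, with $s=0$ if $\Sigma=\emptyset$.

**Theorem 1.4.** *Let $V$ be an admissible cone over any $X$ as in §1.2.1.*

**I (Spectrum).** *The indicial roots form a closed discrete subset of $\mathbb R$. Every smooth solution of (1.1) that is $L^2$ on an annulus $\{r_1<r<r_2\}\cap C^\circ$, $0<r_1<r_2<\infty$, is an $L^2$-convergent sum of elements of the spaces $\mathcal J_\mu$.*

*If $V$ is real and HYM, the set of indicial roots is*
$$\Big\{1-n\pm\sqrt{(n-1)^2+\lambda}\ :\ 0<\lambda\in\operatorname{Spec}\nabla^*\nabla\Big\}\cup S_{coh},$$
*together with $2-2n$ if $V$ has a nonzero parallel section. In this case $\mathcal J_\mu=r^\mu\mathcal H_\mu$ for $2-2n<\mu\le0$.*

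**II (Multiplicities).** *For every $\mu\in\mathbb R$,*
$$\dim\mathcal J_\mu=N(\mu)-h^0(\mu)+\dim\mathcal H_\mu<\infty .$$

**III (Cohomology).** *The space $\mathcal H_w$ maps isomorphically onto the subspace of $H^1_w$ of classes that have an $L^2$ representative. The sum $\bigoplus_w\mathcal H_w$ is a finitely generated module over the ring spanned by the homogeneous holomorphic functions on $C$, and*
$$\sum_{w\le t}\dim\mathcal H_w=O(t^s)\qquad(t\to\infty).$$
*Suppose that $V=\operatorname{End}E$ for an admissible cone $E$, and that $\widehat\Sigma\neq\emptyset$ is exactly the set where the extension of $E$ is not locally free. Then this sum is also at least $ct^s$ for large $t$, with $c>0$.*

Thus, for $V=\operatorname{End}E$, the set $S_{coh}$ is finite exactly when the reflexive extension of $E$ is locally free away from the vertex.

### 1.4 Examples

By [CS1, Theorem 2.23], a HYM cone $E$ over $\mathbb S^5$ is a sum of cones attached to polystable bundles $E_j\to\mathbb P^2$ with distinct slopes $\mu_j\in[0,1)$. Let $r_j$ be the rank of $E_j$, and put $\delta_j=c_2(\operatorname{End}E_j)/(2r_j^2)\ge0$.

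**Corollary 1.5.** *Let $V=\operatorname{End}E$.*

1. *For $E$ as above and $-3<\mu<0$,*
$$\dim\mathbb E_\mu P=\sum_{(i,j):\ \mu\in\mu_i-\mu_j+\mathbb Z}r_ir_j\Big(\delta_i+\delta_j-\tfrac12(\mu+1)(\mu+2)\Big).$$
*In particular, $\operatorname{Spec}P\cap(-3,0)\subset\{-1,-2\}$ if and only if only one slope occurs.*
2. *Let $E$ instead be pulled back from a Hermitian–Einstein bundle on a Kähler–Einstein del Pezzo surface $Y$. On the cone over a cubic surface, $P$ has no eigenvalue in $(-3,0)$. On the conifold, where $Y=\mathbb P^1\times\mathbb P^1$, the only possible one is $-\frac32$, and its multiplicity is $c_2(\operatorname{End}E)$.*

The next two results show that the formulation of Theorem 1.4 is forced.

**Proposition 1.6.** *Let $n\ge4$. Let $V$ be the pullback to $(\mathbb C^3\setminus0)\times\mathbb C^{n-3}$ of a Hermitian–Einstein bundle $V_0\to\mathbb P^2$ of degree $0$. Then*
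$$H^1_l\cong\bigoplus_{k\le l}H^1(\mathbb P^2,V_0(k))\otimes\operatorname{Sym}^{l-k}\mathbb C^{n-3},$$
*and $\mathcal H_l$ is the sum of the terms with $k\ge-1$.*

For $V_0=\operatorname{End}T\mathbb P^2$ this gives $\mathcal H_{-2}=0$, while $H^1_{-2}\cong\mathbb C^3$. So $\mathcal H_w$ cannot be replaced by $H^1_w$.

**Proposition 1.7.** *For every $n\ge4$ there is a real HYM cone over $\mathbb S^{2n-1}$ with the following property. For every $\mu\in\mathbb C$ with $\operatorname{Re}\mu>-\frac52$, the equation $(\bar\partial+\bar\partial^*)\Psi=0$ has a nonzero smooth solution of odd degree that is $L^2$ on the link and whose coefficients are homogeneous of degree $\mu-1$.*

So Theorem 1.4 does not extend from (1.1) to the full Dirac operator without further conditions along $\Sigma$. We do not obtain a purely algebraic description of the subspace $\mathcal H_w\subset H^1_w$ for a general singular cone.

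### 1.5 Sketch of the proofs and earlier work

On a smooth link, $P$ splits into a cohomological part and $2\times2$ blocks. This mechanism is known. It appears for circle bundles in Nicolaescu [N] and Savale [Sa], and Jayasinghe–Taylor–Yu [JTY] separate the cohomological part on cones over smooth links. The Sasakian Kähler identities that we use can be found in [Sm, HRW]. Theorem 1.3 follows by reducing every block to an operator on sections of $V$.

On a singular link the curvature is unbounded and no asymptotic model of the metric is assumed. The main new step is Proposition 3.2: a weight section $u$ with $\bar\partial_bu\in L^2$ automatically lies in the closure of $C_c^\infty(X^\circ,V)$ in $W^{1,2}$. Its proof is a weighted estimate in the manner of Hörmander [H], with a weight vanishing to infinite order on $\Sigma$. This justifies all integrations by parts and embeds $\mathcal H_w$ in $H^1_w$.

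Finiteness then follows from an Ext computation, in the spirit of Grothendieck's finiteness theorem for local cohomology. The lower bound in III uses the Atiyah class [A], which Wang [W2] used to produce eigensections on $\mathbb S^5$.

Section 2 sets up the formulas, Section 3 contains the analysis, and Section 4 proves Theorem 1.4.III. Section 5 completes the main theorems, and Section 6 treats the examples.

## 2. Some Sasakian geometry and the formula for the linearized operator

### 2.1 The torus action

The analytic set $\widehat\Sigma$ is invariant under $r\partial_r$. By the identity theorem it is invariant under the complexified flow, so $\Sigma$ is Reeb invariant. Since $F$ has type $(1,1)$ and $\partial_r\lrcorner F=0$, also $\xi\lrcorner F=0$. Hence parallel transport along the Reeb flow preserves the connection.

This flow acts by isometries on the unitary frame bundle of $V$, with the metric induced by the connection. Its orbits are relatively compact, because the closure of the Reeb flow is a compact group acting on $X^\circ$. The isometry group of a connected Riemannian manifold is a Lie group acting properly. The closure of the lifted flow is therefore a torus $\mathbb T$.

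The torus acts on $V$ and preserves all our structures. As the flow is dense in $\mathbb T$, the weight spaces of $T$ are the isotypic spaces of $\mathbb T$. We can thus project onto a weight by averaging.

### 2.2 Separation of variables

Put $t=\log r$ and $\theta=dt-i\eta=2\bar\partial t$. A $(0,p)$-form on $C^\circ$ can be written as $\alpha+\theta\wedge\beta$, with $\alpha,\beta$ semi-basic and depending on $t$. From $d=d_b+dt\wedge\partial_t+\eta\wedge L_\xi$ on semi-basic forms, and $\bar\partial\theta=0$, we get
$$\bar\partial(\alpha+\theta\wedge\beta)=\bar\partial_b\alpha+\theta\wedge\big[\tfrac12(\partial_t-T)\alpha-\bar\partial_b\beta\big].\tag{2.1}$$
The squared $L^2$ norm of this $(0,p)$-form is $\int e^{(2n-2p)t}(\|\alpha\|^2+2\|\beta\|^2)\,dt$. Integration by parts gives
$$\bar\partial^*(\alpha+\theta\wedge\beta)=r^{-2}\big[\bar\partial_b^*\alpha-(\partial_t+T+2n-2p)\beta-\theta\wedge\bar\partial_b^*\beta\big].\tag{2.2}$$
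For $a=\varphi_1+\theta\varphi_0/\sqrt2$ and $\varphi=(\varphi_0,\varphi_1)$, equation (1.1) becomes
$$\bar\partial_b\varphi_1=0,\qquad\partial_t\varphi=P_0\varphi,\qquad P_0=\begin{pmatrix}-T-2n+2&\sqrt2\,\bar\partial_b^*\\ \sqrt2\,\bar\partial_b&T\end{pmatrix}.\tag{2.3}$$
For $n=3$, applying the same formulas to $a+r^2\theta\wedge\varphi_2/\sqrt2$ gives (1.2).

### 2.3 The Kähler identities

On sections, $d_b^2=F-i\,d\eta\,T$. The transverse Kähler identities therefore give
$$\partial_b^*\partial_b-\bar\partial_b^*\bar\partial_b=K+2(n-1)T,\qquad\nabla^*\nabla=\partial_b^*\partial_b+\bar\partial_b^*\bar\partial_b+T^2.\tag{2.4}$$
Let $\psi$ be a smooth real Reeb-invariant function on $X^\circ$, and let $v$ be a compactly supported Lipschitz section of weight $w$. Applying the first identity to $e^{\psi/2}v$ and integrating the cross terms by parts gives
$$\int|\partial_bv+v\,\partial_b\psi|^2e^\psi=\int|\bar\partial_bv|^2e^\psi+\int\big\langle(K+2(n-1)w+\tfrac12d^*d\psi)v,v\big\rangle e^\psi.\tag{2.5}$$

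## 3. Sections near the singular set

### 3.1 Two extension theorems

**Theorem 3.1.**

(a) (Bando–Siu [BS, Theorem 2].) *Consider a holomorphic Hermitian bundle on a Kähler manifold, defined off a closed set of locally finite Hausdorff measure in real codimension $4$. If its curvature is locally $L^2$, the bundle extends to a reflexive sheaf. If also $\Lambda F$ is locally bounded, every local section of this sheaf has locally bounded norm.*

(b) (Scheja [Sc].) *Let $A$ be an analytic subset of codimension at least $3$ in a complex manifold $Y$, and let $\mathcal F$ be locally free on $Y$. Then $H^q(Y,\mathcal F)\to H^q(Y\setminus A,\mathcal F)$ is bijective for $q=0,1$.*

Let $\mathcal V$ be the extension of $V$ to $C$. Part (a) applies to both $\mathcal V$ and $\mathcal V^*$.

### 3.2 Automatic integrability

Let $W$ be the completion of $C_c^\infty(X^\circ,V)$ in the norm $\|u\|+\|\nabla u\|$.

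**Proposition 3.2.** *Let $u$ be a smooth section of weight $w$ on $X^\circ$ with $\bar\partial_bu\in L^2$. Then $u\in W$.*

Note that $u$ itself is not assumed to be in $L^2$.

*Proof.* We may assume $\Sigma\neq\emptyset$. Put $\rho=\operatorname{dist}(\cdot,\Sigma)$.

The set $\widehat\Sigma$ has finitely many irreducible components, each invariant under dilations and $\mathbb T$. Let $\Sigma_i$ be their links, of real codimension $2c_i\ge6$, and let $m_i$ be the Hausdorff measure on $\Sigma_i$. These measures are finite. Lelong's lower bound for the volume of analytic sets gives
$$m_i(B(y,\delta))\ge c\,\delta^{2n-1-2c_i}\qquad(y\in\Sigma_i,\ 0<\delta\le\operatorname{diam}X).\tag{3.1}$$
A covering argument then gives $\operatorname{vol}\{\rho<\delta\}=O(\delta^6)$. Define the invariant cutoffs $\zeta_j=\min(1,\max(0,j\rho-1))$. They satisfy $|d\zeta_j|\le j$ and $\|d\zeta_j\|\to0$.

*Step 1: $\rho^Lu\in L^2$ for some $L$.* Put $\tilde u=r^wu$. By (2.1), $\bar\partial\tilde u=r^w\bar\partial_bu$, which is locally $L^2$ on $C$.

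Let $\tau$ be a local section of $\mathcal V^*$. It is bounded, so $\tau(\bar\partial\tilde u)$ is a scalar $(0,1)$-form in $L^2_{loc}$. This form is closed off $\widehat\Sigma$, and the cutoffs $\zeta_j$ show that it is closed across $\widehat\Sigma$. On a small ball it therefore equals $\bar\partial g$ with $g\in L^2$. The function $\tau(\tilde u)-g$ is holomorphic off $\widehat\Sigma$, so it extends holomorphically. Thus $\tau(\tilde u)\in L^2_{loc}$.

The cokernel of $\mathcal V\otimes\mathcal V^*\to\mathcal End\,\mathcal V$ is coherent and supported in $\widehat\Sigma$. Let $p_1,\dots,p_b$ be local generators of its annihilator. Locally, each $p_j\operatorname{Id}$ is a finite sum $\sum\sigma_i\otimes\tau_i$ with $\sigma_i\in\mathcal V$ and $\tau_i\in\mathcal V^*$. The $\sigma_i$ are bounded, so
$$p_j\tilde u=\sum\tau_i(\tilde u)\,\sigma_i\in L^2_{loc}.$$
The common zeros of the $p_j$ lie in $\widehat\Sigma$. Łojasiewicz's inequality gives $\sum|p_j|\ge c\rho^L$ locally. The claim follows from compactness of $X$.

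*Step 2: the weight.* Let $\Gamma$ be the scalar Green function of $X$, with a constant added so that $\Gamma(x,y)\ge c\operatorname{dist}(x,y)^{3-2n}$. Put
$$\Phi(x)=\sum_i\int\Gamma(x,y)\,dm_i(y).$$
On $X^\circ$ this function is smooth and invariant, and $d^*d\Phi$ is constant. Applying (3.1) at a point of $\Sigma$ nearest to $x$, with $\delta=\rho(x)$, gives $\Phi\ge c\rho^{-4}$.

Fix a compact invariant set $B\subset X^\circ$ with nonempty interior. Solving a Poisson equation gives a smooth invariant function $\psi_0$ on $X$ such that $d^*d\psi_0$ is a large negative constant outside $B$. Put $\psi=\psi_0-\varepsilon\Phi$ for $0<\varepsilon\le1$. Since $K$ is bounded, we can choose that constant so that, for all such $\varepsilon$,
$$K+2(n-1)w+\tfrac12d^*d\psi\le-1\quad\text{on }X^\circ\setminus B.$$

*Step 3: the estimate.* Apply (2.5) to $v=\zeta_ju$. With $A$ independent of $j$ and $\varepsilon$, we get
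$$\int\big(|\partial_bv+v\,\partial_b\psi|^2+|v|^2\big)e^\psi\le A\Big(\|\bar\partial_bu\|^2+\int_B|u|^2+\int|d\zeta_j|^2|u|^2e^{-\varepsilon\Phi}\Big).$$
The last integral is at most $j^{2+2L}e^{-c'\varepsilon j^4}\|\rho^Lu\|^2$ with $c'>0$, so it tends to $0$ as $j\to\infty$.

Let first $j\to\infty$ and then $\varepsilon\to0$. The integrands converge pointwise on $X^\circ$. Fatou's lemma shows that $u$ and $\partial_bu+u\,\partial_b\psi_0$ lie in $L^2$. Since $\nabla_\xi u=iwu$, we conclude that $\nabla u\in L^2$.

*Step 4: approximation.* The bounded sections $u^{(k)}=u\min(1,k/|u|)$ converge to $u$ in the $W^{1,2}$ norm. For fixed $k$, we have $\zeta_ju^{(k)}\to u^{(k)}$ in the same norm, because $\|d\zeta_j\|\to0$. Hence $u\in W$. ∎

### 3.3 The eigenbasis and Hodge theory in degree one

**Lemma 3.3.** *There is an orthonormal basis $(u_k)$ of $L^2(V)$, consisting of smooth sections in $W$, with*
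$$(\nabla^*\nabla-K)u_k=\lambda_ku_k,\qquad Tu_k=w_ku_k,\qquad\lambda_k\to\infty.$$
*Its span is dense in $W$. Moreover $2\bar\partial_b^*\bar\partial_bu_k=\kappa_ku_k$, where $\kappa_k=2\|\bar\partial_bu_k\|^2$ and*
$$\kappa_k+(w_k+n-1)^2=\lambda_k+(n-1)^2.\tag{3.2}$$
*The $u_k$ with $\kappa_k=0$ and $w_k=w$ form a basis of $H^0_w$.*

*Proof.* By the inequalities of Kato and Sobolev, a bounded subset of $W$ is bounded in $L^p$ for some $p>2$. Its $L^2$ mass near $\Sigma$ is therefore uniformly small. Rellich's theorem on compact subsets of $X^\circ$ shows that $W\to L^2$ is compact.

So $\nabla^*\nabla-K$ has compact resolvent. It commutes with $\mathbb T$, which gives the basis and its density in $W$. The identities (2.4) give (3.2), and their quadratic form versions extend to $W$ by density. In particular,
$$2\langle\bar\partial_bu_k,\bar\partial_bv\rangle=\kappa_k\langle u_k,v\rangle\qquad(v\in W).$$
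The last assertion follows because $H^0_w\subset W$, by Proposition 3.2. ∎

For $\kappa_k>0$, put $\alpha_k=\sqrt{2/\kappa_k}\,\bar\partial_bu_k$. These forms are orthonormal.

**Lemma 3.4.**

(a) *The space of semi-basic $L^2$ $(0,1)$-forms that are $\bar\partial_b$-closed on $X^\circ$, as distributions, is the Hilbert sum of the lines $\mathbb C\alpha_k$ and the spaces $\mathcal H_w$.*

(b) *The map $\mathcal H_w\to H^1_w$ is injective. Its image consists of the classes with an $L^2$ representative.*

*Proof.* The span of the $u_k$ and $C_c^\infty(X^\circ,V)$ are both dense in $W$. Hence an $L^2$ form is orthogonal to all $\alpha_k$ exactly when $\bar\partial_b^*\alpha=0$ on $X^\circ$. The weight components of a closed and coclosed form solve the elliptic system $\bar\partial_b\alpha=\bar\partial_b^*\alpha=(T-w)\alpha=0$. They are therefore smooth, which proves (a).

Suppose $\alpha\in\mathcal H_w$ equals $\bar\partial_bu$ with $u$ smooth of weight $w$. Then $u\in W$ by Proposition 3.2. So $\|\alpha\|^2=\langle\bar\partial_b^*\alpha,u\rangle=0$.

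Now let $\alpha$ be smooth, closed, $L^2$ and of weight $w$. By (a), $\alpha=\alpha'+\sum_{w_k=w}b_k\alpha_k$ with $\alpha'\in\mathcal H_w$. By (3.2), $\kappa_k-\lambda_k$ is constant over this sum. Thus $v=\sum b_k\sqrt{2/\kappa_k}\,u_k$ converges in $W$. The equations $\bar\partial_bv=\alpha-\alpha'$ and $Tv=wv$ show that $v$ is smooth. Hence $[\alpha]=[\alpha']$. ∎

## 4. The cohomology module, and the proof of Theorem 1.4.III

Let $R$ be the ring spanned by the holomorphic weight functions on $C$. By (2.1), such a function is $r^w$ times a $\bar\partial_b$-closed function of weight $w$ on $X$. By (2.4), $w\ge0$. Put
$$M=\bigoplus_wH^1_w,\qquad M_{(2)}=\bigoplus_w\mathcal H_w.$$
By Lemma 3.4, $M_{(2)}$ is the space of $L^2$ classes in $M$. It is an $R$-submodule, since elements of $R$ are bounded on $X$.

The map $\alpha\mapsto r^w\alpha$ induces an $R$-linear map $M\to H^1(C^\circ,V)$, which is injective. Indeed, if $\sum r^w\alpha_w=\bar\partial u$, project onto weight $w$ and restrict to $r=1$. This gives $\alpha_w=\bar\partial_bu_w$.

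### 4.1 A finite map to $\mathbb C^n$

Choose a circle in $\mathbb T$ whose generator $\xi'$ satisfies $\eta(\xi')>0$ on $X$. Its action complexifies to a $\mathbb C^*$-action on $C$ and on $V|_{C^\circ}$, hence on $\mathcal V$. We call the weight for this circle the *degree*. Each weight space of $T$ has a definite degree.

By the structure theorem for quasi-regular Sasakian manifolds [BG, Chapter 7], $C/\mathbb C^*$ is a projective orbifold of dimension $n-1$, and $C$ is the complement of the zero section in a negative orbifold line bundle. So there are holomorphic functions $f_1,\dots,f_n$ of a common degree $d>0$ with no common zero. They lie in $R$, since the functions of degree $d$ form a finite-dimensional $\mathbb T$-module.

The map $f:C\to\mathbb C^n\setminus0$ is proper. Its fibres are finite because $r^2$ is strictly plurisubharmonic. A finite map between manifolds of equal dimension is flat. Put
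$$S=\mathbb C[f_1,\dots,f_n],\qquad Z=f(\widehat\Sigma)\cup\{0\},\qquad U=\mathbb C^n\setminus Z,\qquad\mathcal G=f_*\mathcal V.$$
Then $Z$ is an algebraic cone of dimension $s\le n-3$, and $\mathcal G$ is coherent on $\mathbb C^n\setminus0$ and locally free on $U$.

Any $\mathbb C^*$-equivariant coherent sheaf on $\mathbb C^n\setminus0$ splits under the $d$-th roots of unity. After twisting by a character, each summand descends to $\mathbb P^{n-1}$. By Serre's GAGA, the sheaf therefore comes from a finitely generated graded $S$-module. Let $Q$ be such a module for $\mathcal G^*$.

### 4.2 Finite generation and the upper bound

Take a graded free resolution $L_2\to L_1\to L_0\to Q\to0$. Since $\mathcal G^*$ is locally free on $U$, dualizing gives an exact sequence on $U$:
$$0\to\mathcal G\to L_0^*\otimes\mathcal O\to L_1^*\otimes\mathcal O\to L_2^*\otimes\mathcal O.$$
Theorem 3.1(b) gives $H^0(U,\mathcal O)=\mathcal O(\mathbb C^n)$ and $H^1(U,\mathcal O)=0$. Hence $H^1(U,\mathcal G)$ is the middle cohomology of
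$$L_0^*\otimes_S\mathcal O(\mathbb C^n)\to L_1^*\otimes_S\mathcal O(\mathbb C^n)\to L_2^*\otimes_S\mathcal O(\mathbb C^n).$$
The first map has closed image, by Cartan's closure theorem. Taylor expansion then shows that a class of degree $l$ is represented by the degree $l$ part of any representative. It also shows that a homogeneous coboundary has a homogeneous primitive. So the classes of finite degree form the module $\operatorname{Ext}^1_S(Q,S)$.

Theorem 3.1(b) and the finiteness of $f$ give
$$H^1(C^\circ,V)=H^1(f^{-1}U,V)=H^1(U,\mathcal G).$$
We obtain inclusions of graded $S$-modules
$$M_{(2)}\subset M\subset\operatorname{Ext}^1_S(Q,S).\tag{4.1}$$
The module on the right is finitely generated and supported in $Z$. As $S$ is Noetherian, $M_{(2)}$ is finitely generated over $S$, and hence over $R$.

It remains to compare weights with degrees. Let $0\ne p\in R$ have weight $w$ and degree $l$. At a maximum point of $|p|$ on $X$ we have $d_bp=0$, so $l=\eta(\xi')w$ there. Hence $A^{-1}w\le l\le Aw$ for a constant $A$.

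Since $M_{(2)}$ is generated over $R$ by finitely many weight vectors, its weights and degrees are bounded below and satisfy the same inequalities up to additive constants. If $M_{(2)}\neq0$, the Hilbert–Serre theorem now gives
$$\sum_{w\le t}\dim\mathcal H_w\asymp t^{\,\dim\operatorname{Supp}_SM_{(2)}}.\tag{4.2}$$
This proves the upper bound.

### 4.3 The Atiyah class and the lower bound

Let $V=\operatorname{End}E$, and let $\mathcal E$ be the reflexive extension of $E$. We show that if $p\in S$ annihilates $M_{(2)}$ and $p(x)\ne0$, then $\mathcal E$ is locally free at $x\in C$. Under the hypothesis of the theorem this gives $\operatorname{Supp}_SM_{(2)}=Z$, and (4.2) finishes the proof.

Apply the last paragraph of §4.1 to $f_*TC$. It shows that $TC$ is generated by holomorphic vector fields of finite degree. Those of a fixed degree form a finite-dimensional $\mathbb T$-module. So we can choose holomorphic weight vector fields $v_1,\dots,v_n$ that form a frame near $x$.

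Let $F_E$ be the curvature of $E$. The $(0,1)$-form $v_j\lrcorner F_E$ is $\bar\partial$-closed by the Bianchi identity. It annihilates $\xi$ and $\partial_r$, and is $L^2$ on $X^\circ$. By (2.1) it defines a class in $M_{(2)}$. Hence $p\,v_j\lrcorner F_E=\bar\partial b_j$ for smooth endomorphisms $b_j$ on $C^\circ$.

A holomorphic section $e$ satisfies $\bar\partial\nabla_{v_j}e=-(v_j\lrcorner F_E)e$. Thus $D_j=\nabla_{v_j}+b_j/p$ preserves holomorphic sections off $\widehat\Sigma$, near $x$. By reflexivity, $D_j$ acts on $\mathcal E$ near $x$, and it satisfies the Leibniz rule.

Take minimal generators $e_i$ of $\mathcal E_x$, and suppose that they have a nonzero relation $\sum q_ie_i=0$. Choose one with the least order of vanishing at $x$. This order is positive, by minimality of the generators. Applying a suitable $D_j$ produces a nonzero relation of smaller order, a contradiction. Hence $\mathcal E_x$ is free. ∎

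## 5. Eigenvalues and eigenspaces, and the proofs of the main theorems

### 5.1 Proof of Theorem 1.4.I and II

Let $\mathcal K$ be the Hilbert space of $L^2$ pairs $(\varphi_0,\varphi_1)$ with $\bar\partial_b\varphi_1=0$ on $X^\circ$.

*Step 1: an eigenbasis.* By Lemmas 3.3 and 3.4, $\mathcal K$ is the orthogonal sum of the following subspaces, each preserved by the differential operator $P_0$.

- The spaces $\mathcal H_w$. Here $P_0=w$.
- For $\kappa_k>0$, the plane spanned by $(u_k,0)$ and $(0,\alpha_k)$. Here
$$P_0=\begin{pmatrix}-w_k-2n+2&\sqrt{\kappa_k}\\ \sqrt{\kappa_k}&w_k\end{pmatrix}.$$
By (3.2), its eigenvalues are $\mu_k^\pm=1-n\pm\sqrt{(n-1)^2+\lambda_k}$.
- For $\kappa_k=0$, the line spanned by $(u_k,0)$. Here $P_0=-w_k-2n+2$.

In the third case, (3.2) shows that the two numbers $\mu_k^\pm$ are $w_k$ and $-w_k-2n+2$. Only the second of them occurs.

We obtain an orthonormal basis of $\mathcal K$ consisting of smooth weight vectors $e$ with $P_0e=\nu_ee$ and $\nu_e\in\mathbb R$. The number of basis vectors with $\nu_e=\mu$ is
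$$N(\mu)-h^0(\mu)+\dim\mathcal H_\mu.$$
Only finitely many $\nu_e$ lie in a bounded interval, by Lemma 3.3 and Section 4. By (2.3), $r^{\nu_e}e\in\mathcal J_{\nu_e}$.

*Step 2: there are no other solutions.* Let $\varphi(t)$ be a smooth solution of (2.3) in $L^2(I\times X^\circ)$, where $I$ is a bounded open interval. Fix a basis vector $e$ of weight $w$, and let $\varphi^w$ be the weight $w$ part of $\varphi$. For real $\zeta\in C_c^\infty(I)$, put
$$\varphi_\zeta=\int\zeta(t)\varphi^w(t)\,dt.$$
This pair is smooth, $L^2$ and of weight $w$, and $P_0\varphi_\zeta=-\varphi_{\zeta'}\in L^2$. So $\bar\partial_b$ of its first component and $\bar\partial_b^*$ of its second component lie in $L^2$.

By Proposition 3.2, the first component lies in $W$. The same is true for $e$. Approximating these two sections by compactly supported ones justifies the integration by parts
$$-\langle\varphi_{\zeta'},e\rangle=\langle P_0\varphi_\zeta,e\rangle=\langle\varphi_\zeta,P_0e\rangle=\nu_e\langle\varphi_\zeta,e\rangle.$$
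Thus $\langle\varphi(t),e\rangle=c_e\exp(\nu_et)$ for almost every $t$. Since $\varphi(t)\in\mathcal K$ for almost every $t$, Parseval's identity gives
$$\varphi=\sum_ec_e\,r^{\nu_e}e\qquad\text{in }L^2(I\times X^\circ).$$
This is the asserted expansion. If $\varphi\in\mathcal J_\mu$ with $\mu\in\mathbb C$, then $c_e=0$ unless $\nu_e=\mu$. This proves II and the first paragraph of I.

*Step 3: real HYM cones.* Now $\lambda_k\ge0$. If $\lambda_k=0$, then $u_k$ is parallel, $w_k=\kappa_k=0$, and the only root produced is $2-2n$.

Let $\lambda>0$ be an eigenvalue, with an eigensection $u$ of weight $w$. If $d_bu=0$, then (2.4) gives $w=0$, so $u$ is parallel, which is impossible. Hence $\bar\partial_bu\ne0$ or $\bar\partial_b\bar u\ne0$. Since $\bar u$ is also an eigensection, some $k$ with $\lambda_k=\lambda$ has $\kappa_k>0$. So both numbers $\mu_k^\pm$ occur, and both lie outside $[2-2n,0]$. The rest of I follows. ∎

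### 5.2 Proof of Theorem 1.3

Here $n=3$ and $\Sigma=\emptyset$. The basis of §5.1, extended by $\varphi_2=0$, consists of eigensections of $P$. It remains to diagonalize $P$ on $\mathcal K^\perp$.

Take an orthonormal basis $(g_k)$ of $L^2(V)$ with $(\nabla^*\nabla+K)g_k=\lambda_k'g_k$ and $Tg_k=(w_k'+3)g_k$. The forms $\beta_k=\frac12g_k\bar\Theta$ are an orthonormal basis of the semi-basic $(0,2)$-forms, and $\beta_k$ has weight $w_k'$.

The form $\Theta$ is $d_b$-closed and has constant length, so it is parallel in the contact directions. Therefore
$$\bar\partial_b^*(g\bar\Theta)=-\partial_bg\,\lrcorner\,\bar\Theta,\qquad\bar\partial_b\bar\partial_b^*(g\bar\Theta)=(\partial_b^*\partial_bg)\,\bar\Theta.\tag{5.1}$$
By (2.4), $2\bar\partial_b\bar\partial_b^*\beta_k=\kappa_k'\beta_k$, where
$$\kappa_k'=2\|\partial_bg_k\|^2,\qquad\kappa_k'+(w_k'+1)^2=\lambda_k'+4.$$
On forms of a fixed weight, $2\bar\partial_b\bar\partial_b^*$ thus differs by a constant from the elliptic operator $\nabla^*\nabla+K$. By the Fredholm alternative, the $\beta_k$ with $\kappa_k'=0$ and $w_k'=w$ represent a basis of $H^2_w$.

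A $(0,1)$-form is closed exactly when it is orthogonal to all $\bar\partial_b^*\beta_k$. So $\mathcal K^\perp$ is the orthogonal sum of the following subspaces.

- For $\kappa_k'>0$, the plane spanned by $\sqrt{2/\kappa_k'}\,\bar\partial_b^*\beta_k$ and $\beta_k$. Here
$$P=\begin{pmatrix}w_k'&\sqrt{\kappa_k'}\\ \sqrt{\kappa_k'}&-w_k'-2\end{pmatrix},$$
with eigenvalues $-1\pm\sqrt{4+\lambda_k'}$.
- For $\kappa_k'=0$, the line spanned by $\beta_k$. The two numbers $-1\pm\sqrt{4+\lambda_k'}$ are now $w_k'$ and $-w_k'-2$, and only the second occurs.

Hence $\mu$ has multiplicity $N'(\mu)-h^2(\mu)$ on $\mathcal K^\perp$. Adding its multiplicity on $\mathcal K$ proves II.

Suppose now that $V$ is real and HYM. A parallel $g_k$ has $w_k'=-3$ and gives the eigenvalue $1$. By the argument of Step 3 above, each $\lambda>0$ has an eigensection $g_k$ with $\partial_bg_k\neq0$, so both numbers $-1\pm\sqrt{4+\lambda}$ occur. Together with §5.1, this gives the formula for $\operatorname{Spec}P$.

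All the eigenvalues coming from the $u_k$ and the $\beta_k$ lie outside $[-3,0]$. So $\mathbb E_\mu P=\mathcal H_\mu$ on this interval. Finally, $N$ and $N'$ vanish on $(-3,0)$, so II gives $\dim\mathbb E_\mu P=-\chi(\mu)$ there. ∎

## 6. The examples, and the proofs of Corollary 1.5 and Propositions 1.6 and 1.7

*Proof of Corollary 1.5.* In case 1, the weight $\mu$ complex is the sum of the Dolbeault complexes of the bundles $\operatorname{Hom}(E_j,E_i)(l)$ with $\mu_i-\mu_j+l=\mu$. Such a bundle has rank $r_ir_j$ and slope $\mu$. By Riemann–Roch, its Euler characteristic is
$$r_ir_j\big(\tfrac12(\mu+1)(\mu+2)-\delta_i-\delta_j\big).$$
The formula now follows from Theorem 1.3.I. If only one slope occurs, all weights are integers. Otherwise some $\mu\in(-2,-1)$ is congruent to a difference of slopes, and every term in the sum is positive for this $\mu$.

In case 2, $X$ is the circle bundle of $K_Y^{1/I}$, where $I=1$ for the cubic and $I=2$ for the conifold. The weights are $3l/I$ with $l\in\mathbb Z$, and they correspond to the bundles $\operatorname{End}E\otimes K_Y^{-l/I}$. For $I=1$ no weight lies in $(-3,0)$. For $I=2$ the only one is $-\frac32$, and Riemann–Roch gives $\chi(\operatorname{End}E\otimes\mathcal O(-1,-1))=-c_2(\operatorname{End}E)$. ∎

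For the remaining proofs, write points of $\mathbb C^n$ as $(z,z')\in\mathbb C^3\times\mathbb C^{n-3}$ and put $\rho=|z|$. The pullback of a HYM cone on $\mathbb C^3$ has $|F|=O(\rho^{-2})$. It is therefore a HYM cone with $\widehat\Sigma=0\times\mathbb C^{n-3}$.

*Proof of Proposition 1.6.* In Section 4, take $f=\mathrm{id}$ and use a resolution pulled back from $\mathbb C^3$. Then
$$\operatorname{Ext}^1_S(Q,S)=\bigoplus_kH^1(\mathbb P^2,V_0(k))\otimes\mathbb C[z'].$$
Let $(\beta_i)$ be an orthonormal basis of the harmonic $(0,1)$-forms of $V_0$ on $\mathbb S^5$, with weights $k_i$. The classes above are represented by the forms $\sum p_i(z')\rho^{k_i}\beta_i$, with $p_i$ polynomial. These annihilate $\xi$ and $\partial_r$, so the second inclusion in (4.1) is an equality.

Since $|\rho^{k_i}\beta_i|=O(\rho^{k_i-1})$, the terms with $k_i\ge-1$ are $L^2$ on the link.

Conversely, let $b=\sum p_i\rho^{k_i}\beta_i+\bar\partial u$ be any representative. Restrict it to the sphere $\{|z|=\rho\}\times\{z'\}$, and pair its semi-basic part with $\beta_i$ in $L^2(\mathbb S^5)$. The exact term drops out, and the result is $p_i(z')\rho^{k_i}$. Hence
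$$\int_{|z|=\rho}|b|^2\ge|p_i(z')|^2\rho^{2k_i+3}.$$
If $b$ is locally $L^2$, this forces $p_i=0$ whenever $k_i\le-2$. ∎

*Proof of Proposition 1.7.* Let $E$ be the HYM cone on $\mathbb C^3$ attached to $T\mathbb P^2\oplus\mathcal O$, and let $V$ be the pullback of $\operatorname{End}E$. The slopes are $\frac12$ and $0$ modulo $\mathbb Z$. By Corollary 1.5, there is a nonzero harmonic form $\alpha$ of weight $-\frac32$ on $\mathbb S^5$.

Put $a=\rho^{-3/2}\alpha$. It solves (1.1), and $|a|=O(\rho^{-5/2})$. Let $\square=(\bar\partial+\bar\partial^*)^2$. For a function $g(\rho,z')$, formulas (2.1) and (2.2) on $\mathbb C^3$ give
$$\square(ga)=-\tfrac12\Big(g_{\rho\rho}+\frac{2w+3}{\rho}\,g_\rho+\Delta_{z'}g\Big)a,\qquad w=-\tfrac32,$$
where $\Delta_{z'}$ is the sum of the second derivatives in the real coordinates of $z'$. The first-order term vanishes.

Let $x=\operatorname{Re}z_4$, $\gamma=\mu+\frac52$ and $g=(\rho+ix)^\gamma$. Then $\square(ga)=0$. Since $d\bar z_4$ is parallel, the form
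$$\Psi=(\bar\partial+\bar\partial^*)(g\,a\wedge d\bar z_4)$$
has odd degree and satisfies $(\bar\partial+\bar\partial^*)\Psi=0$. Its $(0,3)$-part is nonzero because $g_\rho\ne0$. Its coefficients are homogeneous of degree $\gamma-\frac72=\mu-1$. Finally,
$$|\Psi|^2\rho^5\le A\,|\rho+ix|^{2\operatorname{Re}\gamma-2},$$
which is locally integrable for $d\rho\,dx$ when $\operatorname{Re}\gamma>0$. So $\Psi$ is $L^2$ on the link. ∎

## Appendix A. Comparison with Wang's formula for $P$

In [W1], $P$ is a $5\times5$ matrix acting on $(u,a_s,a_r,a_\eta,a_0)$. The first four entries are sections of the adjoint bundle, and $a_0$ is a semi-basic $1$-form. There $d_0=d_b$ and $\Theta=H-iG$, and $J_0,J_H,J_G$ are the contractions with $d\eta/2,H,G$.

Put $f=a_r+ia_\eta$, $g=u+ia_s$ and $\alpha=a_0^{0,1}$. Use $J_0\alpha=i\alpha$ and $(d_0a_0)\lrcorner\frac{d\eta}2=d_0^*J_0a_0$. The rows of that matrix then combine as
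$$\begin{aligned}\text{row }3+i\,\text{row }4&=-(T+4)f+2\bar\partial_b^*\alpha,\\ (\text{row }5)^{0,1}&=\bar\partial_bf+T\alpha+\tfrac12\,\partial_bg\,\lrcorner\,\bar\Theta,\\ \text{row }1+i\,\text{row }2&=(1-T)g-(\bar\partial_b\alpha)\lrcorner\,\Theta.\end{aligned}$$
Now substitute
$$\varphi_0=\frac f{\sqrt2},\qquad\varphi_1=\alpha,\qquad\varphi_2=-\frac{g\,\bar\Theta}{2\sqrt2}.$$
By (5.1), $T\bar\Theta=-3\bar\Theta$ and $\bar\Theta\lrcorner\Theta=4$, these three expressions become the rows of (1.2). The complex structure $I$ of [W1] becomes multiplication by $i$.

## References

[A] M. F. Atiyah, *Complex analytic connections in fibre bundles*, Trans. Amer. Math. Soc. 85 (1957).

[BS] S. Bando, Y.-T. Siu, *Stable sheaves and Einstein–Hermitian metrics*, in Geometry and Analysis on Complex Manifolds, World Scientific, 1994, 39–50.

[BG] C. Boyer, K. Galicki, *Sasakian Geometry*, Oxford University Press, 2008.

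[CS1] X. Chen, S. Sun, *Singularities of Hermitian-Yang-Mills connections and Harder-Narasimhan-Seshadri filtrations*, arXiv:1707.08314.

[CS2] X. Chen, S. Sun, *Reflexive sheaves, Hermitian-Yang-Mills connections, and tangent cones*, arXiv:1912.09561.

[GW] D. Gutwein, Y. Wang, *The moduli space of conically singular instantons over an SU(3)-manifold*, arXiv:2604.06057.

[HRW] G. Habib, K. Richardson, R. Wolak, *Laplace and Dolbeault operators on Sasakian manifolds*, arXiv:2608.27569.

[H] L. Hörmander, *$L^2$ estimates and existence theorems for the $\bar\partial$ operator*, Acta Math. 113 (1965).

[JTY] G. Jayasinghe, A. R. Taylor, X. Yu, *Spectral asymmetry, supersymmetry and the equivariant Riemann-Roch defect*, arXiv:2603.26057.

[N] L. Nicolaescu, *Eta invariants of Dirac operators on circle bundles over Riemann surfaces and virtual dimensions of finite energy Seiberg–Witten moduli spaces*, Israel J. Math. 114 (1999).

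[Sa] N. Savale, *Asymptotics of the eta invariant*, arXiv:1403.7020.

[Sc] G. Scheja, *Riemannsche Hebbarkeitssätze für Cohomologieklassen*, Math. Ann. 144 (1961).

[Sm] J. Schmude, *Laplace operators on Sasaki-Einstein manifolds*, arXiv:1308.1027.

[W1] Y. Wang, *The spectrum of an operator associated with $G_2$-instantons with 1-dimensional singularities and Hermitian Yang-Mills connections with isolated singularities*, arXiv:1911.11979.

[W2] Y. Wang, *Atiyah classes and the essential obstructions in deforming a singular $G_2$-instanton*, arXiv:2011.15042.
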